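\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\Can}{\mathsf{Can}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{Spectral gap and logarithmic Sobolev estimates\\ for the Kawasaki model with a summable potential}
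\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a general method for transferring entropy inequalities from an infinite temperature measure to a Gibbs measure whose potential $\Phi$ is merely summable. For the Kawasaki model we obtain a sharp threshold $b_*\in[1/2,e/3]$. If $\beta\|\Phi\|<b_*$, the spectral gap and the two logarithmic Sobolev constants on the complete graph have their infinite temperature order, uniformly in the number of particles. In the same range, nearest neighbor exchanges satisfy a logarithmic Sobolev inequality with diffusive scaling. Above $b_*$ the gap can be exponentially small. We also prove block factorization of entropy for Glauber dynamics.
\end{abstract}

\section{Introduction}

Let $\cL$ generate a Markov chain on a finite set, reversible for a probability $\nu$. Write $\cE(f,g)=-\nu[f\cL g]$ and $\Ent_\nu f=\nu[f\log f]-\nu[f]\log\nu[f]$. We denote by $\gap(\cL)$, $\alpha(\cL)$ and $s(\cL)$ the largest constants in the Poincar\'e, modified logarithmic Sobolev and logarithmic Sobolev inequalities
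\[
\gap(\cL)\Var_\nu f\le\cE(f,f),\qquad
\alpha(\cL)\Ent_\nu f\le\cE(f,\log f),\qquad
s(\cL)\Ent_\nu f\le\cE(\sqrt f,\sqrt f).
\]
They govern the approach to equilibrium, and they satisfy $4s\le\alpha\le2\gap$.

This paper concerns these constants for a lattice gas with a conserved number of particles. For a potential $\Phi=(\Phi_A)$ on $\Z^d$ set
\[
\|\Phi\|=\sup_x\sum_{A\ni x}\|\Phi_A\|_\infty,\qquad
|||\Phi|||=\sup_x\sum_{A\ni x}|A|\,\|\Phi_A\|_\infty .
\]
The potential is \emph{summable} if $\|\Phi\|<\infty$, which is the usual condition for defining the model. The second norm is of the kind used in Dobrushin's uniqueness criterion \cite{Si}.

For finite range potentials satisfying a mixing condition, the gap of nearest neighbor Kawasaki dynamics in a cube of side $L$ is of order $L^{-2}$ \cite{LY,CM}, and so is the logarithmic Sobolev constant \cite{Ya,CMR}. Boudou, Caputo, Dai Pra and Posta \cite[Theorem 3.1]{BCDP} used a Bochner-type identity to show that the gap on the complete graph is nearly $1$ at high temperature, provided $|||\Phi|||<\infty$. They deduced diffusive scaling of the gap for finite range potentials, and noted that their approach had not produced entropy inequalities. An entropic version of the approach was developed in \cite{CDP}; see \cite{LL} for recent uses of the Bochner method.

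The closest later result we know is due to Bauerschmidt, Bodineau and Dagallier \cite{BBD}. For pair interactions under a spectral condition, they prove a uniform modified logarithmic Sobolev inequality on the complete graph. Their bounds on $1/s$ are of order $\log|\La|$ there, and of order $L^2\log L$ for nearest neighbor exchanges with finite range interactions. They ask whether these logarithms can be removed. Ferromagnetic Ising models on graphs of bounded degree are treated in \cite{KPPY}.

We assume only that $\Phi$ is summable. We prove that there is a universal constant $b_*\in[1/2,e/3]$ such that:
\begin{itemize}
\item if $\beta\|\Phi\|<b_*$, all three constants on the complete graph have the same order as at $\beta=0$, at every density (Theorem \ref{main});
\item in the same range, the nearest neighbor logarithmic Sobolev constant is at least $cL^{-2}$, with no restriction on the range of $\Phi$ (Theorem \ref{nn});
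\item for every $b>b_*$, some potential with $\beta\|\Phi\|\le b$ has an exponentially small gap.
\end{itemize}
No mixing condition is available here: a summable potential can have several Gibbs measures at every $\beta>0$ (Example \ref{tree}). The constant $b_*$ is characterized by a static inequality, and we do not determine its numerical value. It is a threshold for the whole class of potentials, and a particular model may relax quickly beyond it. In particular, the spectral condition of \cite{BBD} covers pair interactions that ours does not.

Our method is to write the Gibbs measure as a mixture of conditioned infinite temperature measures, and to show that the mixture retains a fixed fraction of the entropy of every function. The mixture is of Edwards--Sokal type \cite{ES}. Its continuous version is a localization scheme in the sense of Chen and Eldan \cite{CE}, related to the event-field dynamics of \cite{CJ}. The variance estimate is a trickle-down argument in the spirit of \cite{AKV}. Lemma \ref{step} combines the duality of \cite{CC} with Gross's differentiation of a norm in its exponent \cite{Gr}. The main new point is that an estimate on Hellinger distances between marginals, even with an additive error, is enough to control the loss of entropy.

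Section 2 contains the general scheme. Section 3 treats the complete graph and Section 4 nearest neighbor exchanges. Section 5 shows that the threshold is sharp, and Section 6 deals with Glauber dynamics.

\section{General scheme}

Let $\La$ be a set of $n$ sites and $\Sigma$ a finite spin space. The \emph{reference measure} $\pi$ is one of the following:
\begin{itemize}
\item a product measure on $\Sigma^\La$, in which case we put $\chi=1$;
\item the uniform measure on $\Omega_N=\{\eta\in\{0,1\}^\La:|\eta|=N\}$, where $|\eta|=\sum_x\eta_x$, in which case we put $\chi=2$.
\end{itemize}
A \emph{weight} is a family $v=(v_A)$ of nonnegative numbers indexed by the nonempty subsets of $\La$, and $\|v\|=\max_x\sum_{A\ni x}v_A$. A \emph{tilt of $\pi$ with weight $w$} is a probability
\[
\nu\propto e^V\pi,\qquad V=\sum_A\varphi_A(\eta_A),\qquad 0\le\varphi_A\le w_A .
\]
We set $\nu_t\propto e^{tV}\pi$ for $t\in[0,1]$. A \emph{pinning} $\zeta$ is an assignment of spins to a subset of $\La$ that has positive probability, and $\nu_t^\zeta$ is the conditioned measure. On the remaining, or \emph{free}, sites it is again a tilt of a reference measure of the same kind, and the norm of its weight is at most $\|w\|$.

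For a probability $\rho$, we write $\rho_A$ for the law of $\eta_A$. When $\rho$ is clear we write $f_A=\rho[f\,|\,\eta_A]$, so that $\Ent f=\Ent f_A+\rho[\Ent(f\,|\,\eta_A)]$. Put $\psi(x)=x\log x-x+1$. For a $\sigma$-field $\cF$ and any $\cF$-measurable $a>0$,
\begin{equation}\label{var}
\Ent(f\,|\,\cF)\le\E[a\,\psi(f/a)\,|\,\cF],\qquad\text{with equality for }a=\E[f\,|\,\cF].
\end{equation}
In particular $\E\Ent(f\,|\,\cF)$ decreases as $\cF$ grows. By continuity, entropy inequalities need only be proved for $f>0$.

Let $D(\mu|\rho)$ be the relative entropy and $h^2(\mu,\rho)=\sum_\eta(\sqrt{\mu(\eta)}-\sqrt{\rho(\eta)})^2$. We consider two properties of $\rho$, each required for all weights $v$ and all probabilities $\mu\ll\rho$:
\begin{align}
\sum_Av_A\,h^2(\mu_A,\rho_A)&\le K\|v\|\,D(\mu|\rho),\tag{H$_0$}\label{H0}\\
\sum_Av_A\,h^2(\mu_A,\rho_A)&\le K\|v\|\,\big(D(\mu|\rho)+1\big).\tag{H}\label{H}
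\end{align}

\begin{theorem}\label{dec}
Let $\|w\|\le w_0$, and suppose that every $\nu_t^\zeta$ satisfies \eqref{H} with constant $K$. There is $c=c(K,w_0)\in(0,1]$, tending to $1$ as $w_0\to0$ with $K$ fixed, with the following property. For every partition $\mathcal Q$ of $\La$ there is a random pair $(R,\eta)$, with $R\subset\La$ and $\eta\sim\nu$, such that:
\begin{enumerate}
\item[(i)] given $R$ and $\eta_{R^c}$, the law of $\eta$ is $\pi^R:=\pi(\cdot\,|\,\eta_{R^c})$;
\item[(ii)] $c\Ent_\nu f\le\E\Ent_{\pi^R}f$ for every $f\ge0$;
\item[(iii)] for each $Q\in\mathcal Q$, either $R\cap Q=\emptyset$ or $|R\cap Q|\ge c|Q|$;
\item[(iv)] if $\pi$ is uniform on $\Omega_N$, then $R$ is empty or contains at least $cN$ particles and at least $c(n-N)$ holes.
\end{enumerate}
\end{theorem}

Note that (i) gives $\E\,\pi^R[g]=\nu[g]$ for every $g$. Together with \eqref{var}, it also gives
\begin{equation}\label{mono}
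\E\,\pi^R\big[\Ent_{\pi^R}(f\,|\,\eta_B)\big]\le\nu\big[\Ent_\nu(f\,|\,\eta_B)\big],\qquad B\subset\La .
\end{equation}

\subsection{Removing the interaction}

Take $\eta\sim\nu$ and an independent Poisson process $\xi$ of unit intensity on $\{(A,s):0\le s\le w_A\}$. Let $U(\xi)$ be the union of the sets occurring in $\xi$. Let $\omega_A$ count the points $(A,s)\in\xi$ with $s<\varphi_A(\eta)$, and let $S$ be the set of sites lying in no $A$ with $\omega_A>0$.

\begin{lemma}\label{ES}
Given $(\omega,\eta_{S^c})$, the law of $\eta$ is $\pi(\cdot\,|\,\eta_{S^c})$. Moreover $S^c\subset U(\xi)$, and $\P(B\cap U(\xi)=\emptyset)\ge e^{-|B|\,\|w\|}$ for every $B\subset\La$.
\end{lemma}

\begin{proof}
The probability of $(\eta,\omega)$ is proportional to $\pi(\eta)\prod_A\varphi_A(\eta_A)^{\omega_A}/\omega_A!$, and the product depends on $\eta$ only through $\eta_{S^c}$. The other claims follow from the construction.
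\end{proof}

The continuous version of this construction is a Markov chain on pinnings, with generator
\[
\cG_tM(\zeta)=\sum_A\nu_t^\zeta\big[\varphi_A\,\{M(\zeta\cup\eta_A)-M(\zeta)\}\big].
\]

\begin{lemma}\label{max}
For every function $G$ one has $\partial_t\nu_t^\zeta[G]=\cG_t\nu_t^\zeta[G]$. Suppose $M(t,\zeta)$ is $C^1$ in $t$ and $\partial_tM\le\cG_tM$ on $[t_0,t_1]$. If $M(t,\zeta)\le\nu_t^\zeta[G]$ for all $\zeta$ at $t=t_0$, then the same holds at $t=t_1$.
\end{lemma}

\begin{proof}
Both sides of the identity equal the covariance of $V$ and $G$ under $\nu_t^\zeta$. The second claim is the maximum principle for a Markov generator on a finite set.
\end{proof}

\subsection{Variance and Hellinger estimates}

We start from a known property of the reference measures.

\begin{lemma}\label{shearer}
Every $\pi^\zeta$ satisfies $\sum_Av_A\Ent f_A\le\chi\|v\|\Ent f$, and the same inequality with $\Var$ in place of $\Ent$.
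\end{lemma}

\begin{proof}
For product measures this is Shearer's inequality; see e.g.\ \cite{CMT}. For the uniform measure on $\Omega_N$ we recall the argument of \cite{CLL,BCLM}. It suffices to consider the empty pinning. Let $\nabla_{xz}g(\eta)=g(\eta^{xz})-g(\eta)$, where $\eta^{xz}$ is $\eta$ with the spins at $x,z$ exchanged. Let $P_t$ be generated by $\sum_{\{x,z\}}\nabla_{xz}$, and set
\[
I_A(g)=\tfrac12\sum_{\{x,z\}\cap A\ne\emptyset}\pi[\nabla_{xz}g\,\nabla_{xz}\log g].
\]
The map $g\mapsto g_A$ averages over the permutations of $A^c$. These commute with $P_t$ and preserve the convex functional $I_A$. Hence
\[
\Ent f_A=\int_0^\infty I_A\big((P_tf)_A\big)\,dt\le\int_0^\infty I_A(P_tf)\,dt .
\]
Now use $\sum_Av_AI_A\le2\|v\|I_\La$ and $\int_0^\infty I_\La(P_tf)\,dt=\Ent f$. The variance inequality follows by taking $f=1+\eps g$ and $\eps\to0$.
\end{proof}

Let $\Theta(t)$ be the smallest constant such that all the measures $\rho=\nu_t^\zeta$ satisfy
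\[
\sum_Av_A\Var_\rho f_A\le\Theta(t)\Var_\rho f\qquad\text{whenever }\|v\|\le1 .
\]
Passing to the adjoint of $f\mapsto(f_A-\rho[f])_A$, it is also the smallest constant in
\begin{equation}\label{dual}
\Var_\rho\Big(\sum_Av_Au^A\Big)\le\Theta(t)\sum_Av_A\,\rho[(u^A)^2],
\end{equation}
where $u^A$ denotes an arbitrary function of $\eta_A$. It is finite, and a change of measure in \eqref{dual} shows that it is continuous in $t$. Put $y(t)=\exp(-\|w\|\int_0^t\Theta)$.

\begin{lemma}\label{trickle}
For every $f$, the function $M(t,\zeta)=y(t)\Var_{\nu_t^\zeta}f$ satisfies $\partial_tM\le\cG_tM$. Moreover $y(t)\ge1-\chi\|w\|t$ and $\Theta(t)\le\chi/y(t)$.
\end{lemma}

\begin{proof}
Write $\rho=\nu_t^\zeta$. The identity in Lemma \ref{max}, applied to $f$ and $f^2$, gives
\[
(\partial_t-\cG_t)\Var_\rho f=\sum_A\rho\big[\varphi_A(f_A-\rho[f])^2\big]\le\|w\|\,\Theta(t)\Var_\rho f .
\]
This is the first claim. Now apply Lemma \ref{max} with $f=\sum v_Au^A$ and $G=\chi\sum v_A(u^A)^2$. The initial condition holds by Lemma \ref{shearer}, and we obtain $y\Theta\le\chi$. Hence $y'=-\|w\|\Theta y\ge-\chi\|w\|$.
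\end{proof}

Given a probability $\mu=f\rho$, choose $u^A=(f_A-1)/(f_A+1)\in[-1,1]$. Then
\begin{equation}\label{Delta}
\sum_Av_Ah^2(\mu_A,\rho_A)\le\Delta:=\sum_Av_A\,\rho\Big[\frac{(f_A-1)^2}{f_A+1}\Big]
=\sum_Av_A(\mu-\rho)[u^A]=\sum_Av_A(\mu+\rho)[(u^A)^2].
\end{equation}

\begin{lemma}\label{hell}
If $\pi$ is a product measure and $a=1-\|w\|>0$, then $\nu$ satisfies \eqref{H0} with $K=8/a$.
\end{lemma}

\begin{proof}
Let $\|v\|\le1$ and use \eqref{Delta} with $\rho=\nu$. Put $G=\sum v_Au^A$ and $Z=\sum v_A(u^A)^2$. For $0\le s\le a/4$, the measure $\rho_s\propto e^{sG}\nu$ is a tilt of $\pi$ with weight $w+2sv$. By Lemma \ref{trickle} it satisfies \eqref{dual} with constant $2/a$. So the variances of both $G$ and $Z$ under $\rho_s$ are at most $(2/a)\rho_s[Z]$.

By the Schwarz inequality, $\partial_s\rho_s[Z]\le(2/a)\rho_s[Z]$. Thus $\rho_s[Z]\le2\nu[Z]\le2\Delta$ and $\Var_{\rho_s}G\le4\Delta/a$. Integrating twice, we find at $s=a/4$ that $\log\nu[e^{s(G-\nu[G])}]\le s\Delta/2$. The entropy inequality gives $s\Delta\le D(\mu|\nu)+s\Delta/2$, which is the claim.
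\end{proof}

\subsection{Entropy estimates}

A random set $U$, independent of the spins, is \emph{$p$-sparse} if $\P(x\in U)\le p$ for every $x$. Let $\kappa_t(p)$ be the smallest constant such that
\[
\E\Ent_\rho f_U\le\kappa_t(p)\Ent_\rho f
\]
for all $\rho=\nu_t^\zeta$, all $f\ge0$ and all $p$-sparse $U$. Lemma \ref{shearer} gives $\kappa_0(p)\le2p$. In this subsection we assume the hypotheses of Theorem \ref{dec}. We first advance $t$ at the price of an additive error, then remove the error, and then restore the decay of $\kappa_t(p)$ as $p\to0$.

\begin{lemma}\label{step}
Let $t_0<t_1$ and $\delta=K\|w\|(t_1-t_0)$. Suppose $\kappa>0$ satisfies $\kappa_{t_0}(p)\le\kappa\le1-\delta$. Then for every $\rho=\nu_{t_1}^{\zeta_0}$, every probability density $f$ with respect to $\rho$, and every $p$-sparse $U$,
\[
\E\Ent_\rho f_U\le(\kappa+\delta)\Ent_\rho f+\delta .
\]
\end{lemma}

\begin{proof}
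Assume $f>0$. For each $A$ let $u^A$ be a positive function of $\eta_A$ equal to $\rho[f\,|\,\eta_A]$ on the support of $\rho$. Averaging over $U$, define $F=\exp\E\log u^U$ and $G=\E u^U$. Set
\[
k=\kappa+K\|w\|(t-t_0),\qquad M(t,\zeta)=e^{\kappa-k}\,\nu_t^\zeta[F^{1/k}]^k .
\]
Write $\sigma=\nu_t^\zeta$ and $g=F^{1/k}/\sigma[F^{1/k}]$, and take conditional expectations of $g$ under $\sigma$. At $t=t_0$, the entropy inequality and Jensen's inequality give
\[
\log M=\sigma[g\log F]-\kappa\Ent_\sigma g
\le\E\big(\sigma[g_U\log u^U]-\Ent_\sigma g_U\big)
\le\E\log\sigma[u^U]\le\log\sigma[G].
\]
For $t\in[t_0,t_1]$, differentiation gives
\[
\frac{(\partial_t-\cG_t)M}{M}=-K\|w\|\,(1+\Ent_\sigma g)+\sum_A\sigma\big[\varphi_A(1-k+kg_A-g_A^k)\big].
\]
For $k\in[0,1]$ and $x\ge0$ we have $k+(1-k)x+x^k\ge x^{1-k}+x^k\ge2\sqrt x$, that is, $1-k+kx-x^k\le(\sqrt x-1)^2$. So the right side is nonpositive by \eqref{H}.

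Lemma \ref{max} now yields $M(t_1,\zeta_0)\le\rho[G]=1$. With $k=\kappa+\delta$, this says $k\log\rho[F^{1/k}]\le\delta$. Finally,
\[
\E\Ent_\rho f_U=\rho[f\log F]\le k\Ent_\rho f+k\log\rho[F^{1/k}].\qedhere
\]
\end{proof}

\begin{lemma}\label{tight}
There is a universal $\eps\in(0,1)$ with the following property. Let $\rho$ be a probability and $U$ a random set. If $\E\Ent_\rho f_U\le\eps(\Ent_\rho f+1)$ for all probability densities $f$, then $\E\Ent_\rho f_U\le\frac12\Ent_\rho f$ for all $f\ge0$.
\end{lemma}

\begin{proof}
Write $Tg=g_U$, and let $\langle\cdot\rangle$ denote the average over both $U$ and $\eta$. Variances of $Tg$ refer to this average. The letter $C$ denotes universal constants. Since $\psi(x)/(x-1)^2$ is decreasing,
\begin{equation}\label{psi}
(x-1)^2\le\frac{CL}{1+\log L}\,\psi(x)\qquad(0\le x\le L,\ L\ge1).
\end{equation}

\emph{Variance.} Apply the hypothesis to $\ind_B/\rho(B)$, and use \eqref{psi} with $L=1/\rho(B)$. This gives $\Var(T\ind_B)\le C\eps\rho(B)$. Now let $g\ge0$ and $r(s)=\rho(g>s)$. For $s<t$, the covariance of $T\ind_{g>s}$ and $T\ind_{g>t}$ is at most $\min\{r(t),C\eps r(s)\}$. Integrate over $s<t$, using the first bound when $s<\sqrt\eps\,t$ and the second otherwise. We obtain
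\begin{equation}\label{L2}
\Var(Tg)\le C\sqrt\eps\,\rho[g^2].
\end{equation}
Splitting into positive and negative parts extends this to real $g$.

Fix a density $f$, a number $J\ge4$, and $L=e^J$. Write
\[
\psi(x)=\psi_L(x)+\int_L^\infty(x-t)_+\frac{dt}t ,
\]
so that $\psi_L=\psi$ on $[0,L]$ and $\psi_L$ has slope $J$ beyond $L$.

\emph{The term $\psi_L$.} We have $\psi_L(x)\le\min\{(x-1)^2,J|x-1|\}$, whence $\psi_L(1+y+z)\le4y^2+2J|z|$. Split $f-1=g_1+g_2$, with $g_1=(f-1)\ind_{f\le L^J}$. Then $\rho[g_1^2]\le CL^J\Ent f$ and $\rho[g_2]\le CJ^{-2}\Ent f$. Taking $y=Tg_1-\rho[g_1]$ and $z=Tg_2-\rho[g_2]$, we get from \eqref{L2}
\[
\langle\psi_L(Tf)\rangle\le C\big(\sqrt\eps\,L^J+1/J\big)\Ent f .
\]

\emph{The integral term.} For $t\ge L$ let $g=f\ind_{t/2<f\le t^J}$ and $m=\rho[g]\le1$. If $m>0$, then $\Ent(g/m)\le J\log(t/m)$. Also $\psi(x)\ge\frac12x\log(t/m)$ for $x>t/(2m)$. The hypothesis, applied to $g/m$, therefore gives $\langle Tg\,\ind_{Tg>t/2}\rangle\le4J\eps m$. Hence
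\[
\langle(Tf-t)_+\rangle\le4J\eps\,\rho[f\ind_{f>t/2}]+\rho[f\ind_{f>t^J}].
\]
Since $x\log_+(x/e)\le\psi(x)$, the integral of the right side against $dt/t$ on $[L,\infty)$ is at most $(4J\eps+1/J)\Ent f$.

Add the two estimates, and choose first $J$ large and then $\eps$ small.
\end{proof}

\begin{lemma}\label{power}
If $m\ge2$ is an integer and $\kappa_t(1/m)\le1/2$, then $\kappa_t(p)\le6p^a$ for all $p>0$, where $a\in(0,1)$ is defined by $m^a=4/3$.
\end{lemma}

\begin{proof}
Fix $\rho=\nu_t^\zeta$ and $f$ with $\Ent f=1$. Let $k(p)$ be the supremum of $\E\Ent f_U$ over $p$-sparse $U$. Since $k(p)\le\min\{1,np\}$, the number $\Gamma=\sup_pk(p)/p^a$ is finite.

Let $U_1,\dots,U_m$ be independent copies of a $p$-sparse set. Let $Y$ be their union, and let $W$ be the set of sites that belong to at least two of them. The sets $U_i\setminus W$ are disjoint, so one of them chosen uniformly is $(1/m)$-sparse. Apply the hypothesis to $f_Y$ under $\rho(\cdot\,|\,\eta_W)$ and average over $\eta_W$:
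\[
\frac1m\sum_i\big(\Ent f_{U_i\cup W}-\Ent f_W\big)\le\frac12\big(\Ent f_Y-\Ent f_W\big).
\]
Now $\Ent f_{U_i}\le\Ent f_{U_i\cup W}$, the set $Y$ is $mp$-sparse, and $W$ is $m^2p^2$-sparse. Thus
\[
k(p)\le\tfrac12k(mp)+\tfrac12k(m^2p^2).
\]
If $p^a\le3/16$, this gives $k(p)/p^a\le\frac56\Gamma$. Otherwise $k(p)/p^a\le16/3$. Hence $\Gamma\le16/3$.
\end{proof}

\begin{proposition}\label{sparse}
There is $a>0$, depending only on an upper bound for $K\|w\|$, such that $\kappa_1(p)\le6p^a$ for all $p>0$.
\end{proposition}

\begin{proof}
Let $\eps$ be as in Lemma \ref{tight}. Divide $[0,1]$ into equal intervals $[t_0,t_1]$ with $K\|w\|(t_1-t_0)\le\eps/2$. Suppose $\kappa_{t_0}(p)\le6p^a$ for all $p$, which is true at $t_0=0$ with $a=1$. Choose $m\ge2$ with $6m^{-a}\le\eps/2$. Lemma \ref{step} with $\kappa=\eps/2$, followed by Lemma \ref{tight}, gives $\kappa_{t_1}(1/m)\le1/2$. Lemma \ref{power} then gives the required bound at $t_1$, with a new exponent. Proceed by induction over the intervals.
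\end{proof}

\subsection{Proof of Theorem \ref{dec}}

Take $a$ from Proposition \ref{sparse}. Let $\ell$ be the smallest positive integer such that $\theta=(w_0/\ell)^{1/4}$ satisfies $\delta:=6(2\theta^2)^a+4\theta\le1/2$. Put $c=(1-\delta)^\ell$. When $w_0\to0$ we can keep $a$ fixed, so eventually $\ell=1$, and $c\to1$.

Write the process $\xi$ of Lemma \ref{ES} as a union of independent Poisson processes $\xi_1,\dots,\xi_\ell$ of intensity $1/\ell$. Starting from $T_0=\La$, construct $T_j\subset T_{j-1}$ as follows.
\begin{enumerate}
\item Let $X$ consist of $U(\xi_j)\cap T_{j-1}$, together with every set $Q\cap T_{j-1}$, $Q\in\mathcal Q$, of which $U(\xi_j)$ covers more than a fraction $\theta^2$. Reveal $\eta_X$.
\item In the case of $\Omega_N$, let $B$ be the event that $X$ contains more than a fraction $\theta$ of the particles of $T_{j-1}$, or more than a fraction $\theta$ of its holes. In the product case let $B=\emptyset$. On $B$, reveal all the spins and put $T_j=\emptyset$. Otherwise put $T_j=T_{j-1}\setminus X$.
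\end{enumerate}
Let $\cH_j$ be generated by $\xi_1,\dots,\xi_j$ and the spins revealed so far. Since the number of particles is fixed, each decision uses only revealed spins. Hence the law of $\eta$ given $\cH_j$ is $\nu(\cdot\,|\,\eta_{T_j^c})$. Put $e_j=\E\Ent(f\,|\,\cH_j)$.

Given $\cH_{j-1}$, the set $X$ is independent of $\eta$. By Markov's inequality it is $(\theta^4+\theta^2)$-sparse, hence $2\theta^2$-sparse. By Proposition \ref{sparse}, the first operation lowers the expected conditional entropy by at most $6(2\theta^2)^ae_{j-1}$. Markov's inequality also gives $\P(B\,|\,\cH_{j-1},\eta)\le4\theta$. So by \eqref{var}, with $\bar f=\E[f\,|\,\cH_{j-1}]$, the second operation lowers it by at most
\[
\E\big[\ind_B\,\bar f\,\psi(f/\bar f)\big]\le4\theta\,e_{j-1}.
\]
Therefore $e_\ell\ge c\Ent_\nu f$. By construction $T_\ell$ satisfies (iii) and (iv), and $T_\ell\subset U(\xi)^c\subset S$.

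Now delete from $S$ every cell $Q$ with $|S\cap Q|<c|Q|$. Call the result $R$ if it satisfies (iv), and put $R=\emptyset$ otherwise. Then (iii) and (iv) hold, and $T_\ell\subset R\subset S$. The set $R$ is obtained from $(\omega,\eta_{S^c})$ by decisions that use only spins outside $R$, so (i) follows from Lemma \ref{ES}. Finally $(R,\eta_{R^c})$ is $\cH_\ell$-measurable. Thus $\E\Ent_{\pi^R}f\ge e_\ell$, which is (ii). \qed

\section{The Kawasaki model}

Let $\La\subset\Z^d$ have $n$ sites, and let $\Phi$ be a summable potential on $\{0,1\}^{\Z^d}$. Fix a boundary condition $\tau$ on $\La^c$ and a particle number $0<N<n$. The energy is $H(\eta)=\sum_{A\cap\La\ne\emptyset}\Phi_A(\eta\tau)$, and $\nu\propto e^{-\beta H}$ is the canonical measure on $\Omega_N$. Following \cite{BCDP}, we consider
\[
\cL f=\frac1n\sum_{\{x,z\}\subset\La}e^{-\frac\beta2\nabla_{xz}H}\,\nabla_{xz}f,\qquad
\cL^{n.n.}f=\sum_{x\sim z}e^{-\frac\beta2\nabla_{xz}H}\,\nabla_{xz}f,
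\]
where the second sum is over unordered pairs of neighbors in $\La$. Put $\bar N=\min\{N,n-N\}$.

\begin{theorem}\label{main}
There is a universal constant $b_*\in[1/2,e/3]$ with the following properties.
\begin{enumerate}
\item[(a)] For every $b<b_*$ there is $\lambda(b)>0$, with $\lambda(b)\to1$ as $b\to0$, such that $\beta\|\Phi\|\le b$ implies
\[
\gap(\cL)\ge\lambda(b),\qquad\alpha(\cL)\ge\frac{\lambda(b)}2,\qquad s(\cL)\ge\frac{\lambda(b)}{6\log(n/\bar N)}
\]
for all $d,\La,\tau,N$. If $b<1/4$, then also $\gap(\cL)\ge(1-4b)e^{-4b}\ge1-8b$.
\item[(b)] For every $b>b_*$, $\beta>0$ and $d\ge1$ there are a potential with $\beta\|\Phi\|\le b$, a constant $c>0$, and a sequence of cubes and particle numbers with $n\to\infty$, along which both $\gap(\cL)$ and $\gap(\cL^{n.n.})$ are at most $e^{-cn}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{nn}
For every $b<b_*$ and $d\ge1$ there is $c(b,d)>0$ such that the following holds. If $\beta\|\Phi\|\le b$ and $\La$ is a box with sides of at most $L$ sites, then for all $\tau$ and $N$,
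\[
\gap(\cL^{n.n.})\ge2s(\cL^{n.n.})\ge c(b,d)\,L^{-2}.
\]
\end{theorem}

\begin{remark}
Since $\|\Phi\|\le|||\Phi|||$, these statements contain Theorem 3.1 of \cite{BCDP} and its corollary on diffusive scaling. The orders of all the bounds are already exact at $\beta=0$.
\end{remark}

We use the following infinite temperature estimates \cite[Lemma 1 and main theorem]{Sa}; the two-color logarithmic Sobolev bound goes back to \cite{LeY}. Let $\rho$ be uniform on the colorings of $m$ sites with prescribed class sizes. Suppose there are at least two classes, and let $m_0\ge1$ be the smallest size. With $\mathcal D(f,g)=\frac1{2m}\sum_{\{x,z\}}\rho[\nabla_{xz}f\,\nabla_{xz}g]$,
\begin{equation}\label{salez}
\Var_\rho f\le\mathcal D(f,f),\qquad
\Ent_\rho f\le2\mathcal D(f,\log f),\qquad
\Ent_\rho f\le6\log(m/m_0)\,\mathcal D(\sqrt f,\sqrt f).
\end{equation}

Let $\Can(b)$ be the class of all tilts with $\|w\|\le2b$ of a uniform measure on $\Omega_N$, for any finite $\La$ and any $N$. Let $\GC(b)$ be the class of all tilts with $\|w\|\le2b$ of an i.i.d.\ Bernoulli measure, with any parameter $r\in(0,1)$. Both classes are closed under pinning and under the exchange of particles and holes.

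If $\beta\|\Phi\|\le b$, then $\nu\in\Can(b)$: take
\[
\varphi_A=\beta\sum_{A':\,A'\cap\La=A}\big(\|\Phi_{A'}\|_\infty-\Phi_{A'}\big).
\]
Conversely, a tilt with $\|w\|\le2b$ comes from the potential $\beta\Phi_A=w_A/2-\varphi_A$, for which $\beta\|\Phi\|\le b$. We define
\begin{equation}\label{bstar}
b_*=\sup\{b:\text{ all measures in $\GC(b)$ satisfy \eqref{H0} with a common finite constant}\}.
\end{equation}
Lemma \ref{hell} shows that $b_*\ge1/2$. The next two lemmas pass from $\GC(b)$ to $\Can(b)$. In them $b<b_*$, the constant of \eqref{H0} on $\GC(b)$ is denoted by $K$, and all other constants depend only on $b$.

\begin{lemma}\label{ens}
For every $\nu\in\Can(b)$ with $0<N<n$ there is $\gamma\in\GC(b)$ such that $\nu_W\le C\gamma_W$ whenever $|W|\le n/2$.
\end{lemma}

\begin{proof}
By symmetry assume $N\le n/2$. Let $\gamma$ be the tilt of the Bernoulli measure by the same $V$, with $r$ chosen so that $\gamma[|\eta|]=N$. Then $\nu=\gamma(\cdot\mid|\eta|=N)$, so it suffices to prove
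\begin{equation}\label{llt}
\gamma(|\eta|=N\mid\eta_W)\le C/\sqrt N,\qquad\gamma(|\eta|=N)\ge c/\sqrt N .
\end{equation}
Changing one spin changes $V$ by at most $2b$. Thus the conditional odds of occupation at a site are within a factor $e^{2b}$ of $r/(1-r)$. It follows that $r\asymp N/n$ and $1-r\asymp1$. We use the local limit theorem for $Z\sim\mathrm{Bin}(m,r)$, with $\sigma^2=mr(1-r)$:
\[
\sup_k\Big|\sigma\P(Z=k)-(2\pi)^{-1/2}e^{-(k-mr)^2/2\sigma^2}\Big|\le C/\sigma .
\]

Apply Lemma \ref{ES} to $\gamma(\cdot\,|\,\eta_W)$, and put $q=e^{-2b}/2$. Given $\eta$, each site of $W^c$ lies in $S$ with probability at least $2q$. Hence $\P(|S|\ge q|W^c|\mid\eta)\ge q$. Given $(\omega,\eta_{S^c})$, the number of particles in $S$ is $\mathrm{Bin}(|S|,r)$. Therefore
\[
q\,\gamma(|\eta|=N\mid\eta_W)\le\P\big(|\eta|=N,\ |S|\ge qn/2\big)\le C/\sqrt N .
\]

For the lower bound take $W=\emptyset$. Linearizing \eqref{H0} gives $\sum_x\Var_\gamma f_{\{x\}}\le2K\Var_\gamma f$. By duality, as in \eqref{dual}, $\Var_\gamma|\eta|\le2KN$. So by Chebyshev's inequality, with probability at least $q/2$,
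\[
|S|\ge qn\qquad\text{and}\qquad\Big|\E\big[\,|\eta|\bigm|\omega,\eta_{S^c}\big]-N\Big|\le\sqrt{4KN/q}.
\]
On this event the local limit theorem gives $\P(|\eta|=N\mid\omega,\eta_{S^c})\ge c/\sqrt N$, provided $N$ exceeds a constant. For the remaining $N$, use $|V(\eta)-V(0)|\le2b|\eta|$. With $Z\sim\mathrm{Bin}(n,r)$ it gives
\[
\gamma(|\eta|=N)\ge e^{-2bN}\,\P(Z=N)/\E[e^{2bZ}]\ge e^{-CN}.\qedhere
\]
\end{proof}

\begin{lemma}\label{canH}
All measures in $\Can(b)$ satisfy \eqref{H} with a common finite constant.
\end{lemma}

\begin{proof}
Point masses satisfy \eqref{H}, so let $\nu$ and $\gamma$ be as in Lemma \ref{ens}. Let $\mu\ll\nu$ and $\|v\|\le1$. Define $u^A$ and $\Delta$ by \eqref{Delta} with $\rho=\gamma$, and put $z^A=u^A/8$ and $\delta=\min\{1/K,1/8\}$.

For $z<1$ we have $\sup_{x\ge0}\{zx-(\sqrt x-1)^2\}=z/(1-z)$. Hence \eqref{H0} and the variational formula for entropy give
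\[
\log\gamma\Big[\exp\Big(\delta\sum_Av_Az^A\Big)\Big]\le m_1:=\delta\sum_Av_A\,\gamma\Big[\frac{z^A}{1-z^A}\Big].
\]
Put $m_2=\delta\sum_Av_A\,\mu[\log(1+z^A)]$. For $|z|\le1/2$ we have $\log(1+z)\ge z-2z^2$ and $z/(1-z)\le z+2z^2$. So \eqref{Delta} gives $m_2-m_1\ge\delta\Delta/16$.

Sample each set $A$ an independent Poisson number of times, with mean $\delta v_A$. Let $W$ be the union of the sampled sets, and let $F=\prod(1+z^A)$, the product being over the sample with multiplicity. Then $\E|W|\le n/8$ and $\E\gamma[F]\le e^{m_1}$. The random variable $\mu[\log F]$ has mean $m_2$ and variance at most $\Delta$. Consequently each of the events
\[
|W|\le n/2,\qquad\gamma[F]\le4e^{m_1},\qquad\mu[\log F]\ge m_2-2\sqrt\Delta
\]
has probability at least $3/4$. Choose a sample for which all three hold. Since $F$ depends only on $\eta_W$, Lemma \ref{ens} gives
\[
D(\mu|\nu)+C\ge D(\mu_W|\gamma_W)\ge\mu[\log F]-\log\gamma[F]\ge\frac{\delta\Delta}{16}-2\sqrt\Delta-\log4 .
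\]
Thus $\sum_Av_Ah^2(\mu_A,\gamma_A)\le\Delta\le C(D(\mu|\nu)+1)$. Apply this also with $\mu=\nu$, and use the triangle inequality for $h$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}(a).}
Since $|\beta\nabla_{xz}H|\le4b$, the rates of $\cL$ are at least $e^{-2b}/n$. By Lemma \ref{canH}, Theorem \ref{dec} applies; we use the trivial partition. Its constant $c$ tends to $1$ as $b\to0$, because the constant in \eqref{H} for $\Can(1/4)$ serves for all smaller $b$. Linearizing (ii) gives the same inequality for the variance.

If $R$ is empty, $\pi^R$ is a point mass. Otherwise (iv) gives $|R|\ge cn$, and the smaller of the two classes in $R$ has size $m_0\ge c\bar N$. Since $n/\bar N\ge2$,
\[
\log(|R|/m_0)\le\big(1+\log_2(1/c)\big)\log(n/\bar N).
\]
Apply \eqref{salez} to $\pi^R$. Extend the sum over pairs from $R$ to $\La$, which adds nonnegative terms, and average using (i) and (ii). This proves the three inequalities with
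\[
\lambda(b)=\frac{c^2e^{-2b}}{1+\log_2(1/c)}.
\]

For the explicit bound, let $m(\zeta)$ be the number of free sites of $\zeta$, and put
\[
M(t,\zeta)=e^{-\|w\|t}\,y(t)\,\frac{m(\zeta)}n\Var_{\nu_t^\zeta}f,\qquad
G=\frac1{2n}\sum_{\{x,z\}}(\nabla_{xz}f)^2 .
\]
Let $m_A$ be the number of free sites in $A$. Then $\sum_Aw_Am_A\le\|w\|m(\zeta)$, and so
\[
\cG_t(m\Var f)\ge m\,\cG_t\Var f-\|w\|\,m\Var f .
\]
Together with Lemma \ref{trickle} this gives $\partial_tM\le\cG_tM$. By \eqref{salez}, $M(0,\zeta)\le\pi^\zeta[G]$. Lemma \ref{max} and the bound $y(1)\ge1-4b$ now give
\[
(1-4b)e^{-2b}\Var_\nu f\le\nu[G]\le e^{2b}\cE(f,f).\tag*{\qed}
\]

\section{Nearest neighbor exchanges}

We need a moving particle lemma. For finite range potentials it is given in \cite[Lemma 4.3]{Ya}. The following version holds for all summable potentials, at every temperature.

\begin{lemma}\label{mpl}
Let $b<\infty$ and $\nu\in\Can(b)$. For all distinct sites $x_0,\dots,x_k$ and every $g$,
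\[
\nu[(\nabla_{x_0x_k}g)^2]\le C(b)\,k\sum_{i=0}^{k-1}\nu[(\nabla_{x_ix_{i+1}}g)^2].
\]
\end{lemma}

\begin{proof}
For an interval $I=[i,j]$ with $i<j$, put $|I|=j-i$, $\nabla_I=\nabla_{x_ix_j}$ and $D_I=\nu[(\nabla_Ig)^2]/|I|$. Call $I$ a \emph{gap} of a set of sites if the set contains $x_i$ and $x_j$ but no $x_l$ with $i<l<j$. In the notation of Lemma \ref{ES}, let $q_I$ be the probability that $I$ is a gap of $U(\xi)^c$. For each unit interval $e$ we have $\sum_{I\supset e}q_I\le1$, since the events are disjoint.

If $I$ is a gap of $S$, then its interior sites are covered by sets of $\xi$ that avoid $x_i$ and $x_j$. The latter event is independent of the event $x_i,x_j\notin U(\xi)$. Hence
\begin{equation}\label{gapq}
\P(I\text{ is a gap of }S\mid\eta)\le e^{4b}q_I .
\end{equation}

Let $J=[i,j]$ with $|J|\ge2$, and let $B$ be the event $x_i,x_{i+1},x_j\in S$. Then $\P(B\,|\,\eta)\ge e^{-6b}$. On $B$, the gaps of $S$ divide $J$ into proper subintervals. The exchange of $x_i$ and $x_j$ is a product of the exchanges across these gaps, each used at most twice. All of them preserve the uniform measure $\pi^S=\pi(\cdot\,|\,\eta_{S^c})$. The triangle and Schwarz inequalities thus give, on $B$,
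\[
\frac{\pi^S[(\nabla_Jg)^2]}{|J|}\le4\sum_{I\subsetneq J,\ I\text{ gap of }S}\frac{\pi^S[(\nabla_Ig)^2]}{|I|}.
\]
Take expectations on $B$ and use Lemma \ref{ES} and \eqref{gapq}. With $C_0=4e^{10b}$ we get
\[
D_J\le C_0\sum_{I\subsetneq J}q_ID_I .
\]
Iterate until only unit intervals $e$ remain. Each term corresponds to a strictly decreasing chain of intervals ending at some $e$, and a chain is determined by its set of members. Therefore
\[
D_{[0,k]}\le\sum_eD_e\prod_{I\supset e}(1+C_0q_I)\le e^{C_0}\sum_eD_e.\qedhere
\]
\end{proof}

Let $\La$ be a box with sides at most $L$. Join each pair of sites by the path that changes the coordinates in order. Such a path has length at most $dL$, and each bond is used by at most $Ln$ ordered pairs. Lemma \ref{mpl} gives
\begin{equation}\label{path}
\frac1n\sum_{\{x,z\}\subset\La}\nu[(\nabla_{xz}g)^2]\le C(b,d)\,L^2\sum_{x\sim z}\nu[(\nabla_{xz}g)^2].
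\end{equation}
Combining this directly with Theorem \ref{main} would lose a logarithm at low density. We avoid the loss by a recursion on scales, a device familiar from \cite{LY,Ya,CMR}.

\medskip
\noindent\textbf{Proof of Theorem \ref{nn}.}
Let $c$ be the constant of Theorem \ref{dec} for $\Can(b)$. It does not depend on the partition. Fix an integer $M$ with $cM^2\ge2$. Let $s_j$ be the smallest constant such that
\[
\Ent_\nu f\le s_j\sum_{x\sim z}\nu[(\nabla_{xz}\sqrt f)^2]
\]
for all $\nu\in\Can(b)$ on all boxes with sides at most $M^j$. Thus $s_0=0$. Below, $C$ depends only on $b$ and $d$.

Let $j\ge1$ and take such a box. Divide each side, of $L_i$ sites, into $\min\{M,L_i\}$ intervals whose lengths differ by at most one. This gives a partition $\mathcal Q$ into boxes with sides at most $M^{j-1}$ and volume at least $n/(2M)^d$. Let $R$ be given by Theorem \ref{dec}.

Let $F$ be the $\pi^R$-expectation of $f$ given the numbers of particles in all the cells. Given these numbers, $\pi^R$ is a product over the cells. Tensorization of entropy gives
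\begin{equation}\label{split}
\Ent_{\pi^R}f\le\sum_Q\pi^R\big[\Ent_{\pi^R}(f\,|\,\eta_{Q^c})\big]+\Ent_{\pi^R}F .
\end{equation}
If $R$ meets at most one cell, then $F$ is constant. Otherwise, color each site of $R$ by its cell. The function $F$ depends only on the number of particles of each color. These numbers have the same law if we fix the particles and take the coloring to be uniformly random. Moreover, exchanging the colors at two sites has the same effect on them as exchanging the occupation numbers. So we may apply \eqref{salez} to the coloring, whose classes have size at least $cn/(2M)^d$ by (iii). This gives
\[
\Ent_{\pi^R}F\le\frac Cn\sum_{\{x,z\}\subset R}\pi^R[(\nabla_{xz}\sqrt F)^2]\le\frac Cn\sum_{\{x,z\}\subset R}\pi^R[(\nabla_{xz}\sqrt f)^2].
\]
The second inequality holds because the sum is convex in $f$ and invariant under permutations of $R$, while $F$ is an average of $f$ over a group of such permutations.

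Average \eqref{split}, using (ii), \eqref{mono} and \eqref{path}:
\[
c\Ent_\nu f\le\sum_Q\nu[\Ent_\nu(f\,|\,\eta_{Q^c})]+CM^{2j}\sum_{x\sim z}\nu[(\nabla_{xz}\sqrt f)^2].
\]
Each $\nu(\cdot\,|\,\eta_{Q^c})$ belongs to $\Can(b)$, and distinct cells have no bond in common. Hence $cs_j\le s_{j-1}+CM^{2j}$. Since $cM^2\ge2$, it follows that $s_j\le(2C/c)M^{2j}$. The rates of $\cL^{n.n.}$ are at least $e^{-2b}$, and the theorem follows. \qed

\section{The Kawasaki model beyond the threshold}

We show that a failure of \eqref{H0} can be turned into a bottleneck by an arbitrarily weak additional interaction.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}(b).}
Choose $b'\in(b_*,b)$. By \eqref{bstar} there are $\gamma\in\GC(b')$ on some set $\La_0$, a probability $\mu=f\gamma$, and a weight with $\|v\|\le1$, such that the numbers
\[
\mathsf h=\sum_Av_Ah^2(\mu_A,\gamma_A)>0,\qquad D=D(\mu|\gamma)
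\]
have an arbitrarily large ratio $\mathsf h/D$. We take it so large that $\theta=(b-b')\mathsf h/16$ satisfies $3\theta/16>2D$. Let $|v|=\sum_Av_A$ and $k=\lceil6|v|/\mathsf h\rceil$. Since $\mathsf h\le2|v|$, we have $k\le8|v|/\mathsf h$.

\emph{A test.} Consider $M\ge k$ copies of $\La_0$, with configurations $\eta^1,\dots,\eta^M$. Draw $A_1,\dots,A_k$ independently from $v/|v|$, and draw distinct indices $i_1,\dots,i_k$ uniformly. Define
\[
T=\ind\Big\{\prod_{j=1}^kf_{A_j}(\eta^{i_j})>1\Big\},
\]
and let $X(\eta)\in[0,1]$ be the average of $T$ over the draws. The test reads a given site with probability at most $8/(M\mathsf h)$. Recall that $\gamma[\sqrt{f_A}]=1-h^2(\mu_A,\gamma_A)/2$. Markov's inequality, applied to the powers $\pm1/2$ of the product, gives
\[
\max\big\{\gamma^{\otimes M}[X],\ \mu^{\otimes M}[1-X]\big\}\le\Big(1-\frac{\mathsf h}{2|v|}\Big)^k\le e^{-3}.
\]

\emph{The potential.} Let $\La$ consist of two groups of $M$ copies, with configuration $\eta=(\eta',\eta'')$. Put $Y=X(\eta')-X(\eta'')$ and $\Gamma=\gamma^{\otimes2M}$, and define
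\[
\nu\propto e^{\theta MY^2}\,\ind_{|\eta|=N}\,\Gamma .
\]
The function $Y^2$ is an average of products $(T_1-T_2)(T_3-T_4)$ of tests, two on each group. Each product lies in $[-1,1]$, and it reads a given site with probability at most $16/(M\mathsf h)$. So the term $\theta MY^2$ adds at most $16\theta/\mathsf h=b-b'$ to $\beta\|\Phi\|$. The Bernoulli parameter of $\gamma$ plays no role on $\Omega_N$. Thus $\nu$ is the canonical measure of a potential with $\beta\|\Phi\|\le b$.

\emph{The bottleneck.} Under $\mu^{\otimes M}\otimes\gamma^{\otimes M}$, the event $Y\ge1/2$ has probability at least $1-4e^{-3}>1/2$. This measure has relative entropy $MD$ with respect to $\Gamma$. The entropy inequality therefore gives $\Gamma(Y\ge1/2)\ge e^{-2MD}/4$. Choose $N$ with
\[
\Gamma(Y\ge1/2,\ |\eta|=N)\ge\frac{e^{-2MD}}{4(n+1)} .
\]
Then $0<N<n$, because $Y$ vanishes on constant configurations, and
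\[
\nu(|Y|\le1/4)\le4(n+1)\,e^{-M(3\theta/16-2D)}.
\]
The law of $Y$ under $\nu$ is symmetric. For large $M$, one exchange changes $Y$ by at most $1/4$. Hence $\ind_{Y>0}$ has variance tending to $1/4$, while its Dirichlet form for either generator is at most $Cn\,\nu(|Y|\le1/4)$. As $n=2M|\La_0|$, both gaps are exponentially small in $n$.

Finally, choose $M$ so that $n$ is a $d$-th power, and identify $\La$ with a cube in any way. Placing these cubes disjointly in $\Z^d$ gives a single potential. \qed

\medskip
For pair potentials, Dobrushin's condition holds when $\beta\|\Phi\|<1$ \cite{Si}, and the Curie--Weiss model shows that this is sharp. One might therefore expect $b_*=1$. The next result shows otherwise, and completes the proof of Theorem \ref{main}.

\begin{proposition}
One has $b_*\le e/3$.
\end{proposition}

\begin{proof}
Let $\beta>e/3$. Define $\phi(j)=-1$ for $j\in\{1,2\}$ and $\phi(j)=1$ otherwise. Let $\La=\La_1\cup\La_2$ be a disjoint union with $|\La_i|=m$, where $m$ is a multiple of $k$, and let $N=2m/k$. For each $k$-element set $A$ contained in $\La_1$ or in $\La_2$, put
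\[
\Phi_A=-\binom{m-1}{k-1}^{-1}\phi\Big(\sum_{x\in A}\eta_x\Big).
\]
Then $\|\Phi\|=1$. For fixed $k$ and $m\to\infty$, the configurations of $\La_i$ with density $r$ have total weight $e^{-mI(r)+o(m)}$, uniformly in $r$, where
\[
I(r)=r\log r+(1-r)\log(1-r)-\frac\beta k\,\E\,\phi(\mathrm{Bin}(k,r)).
\]
With $Z\sim\mathrm{Bin}(k-2,1/k)$,
\[
I''(1/k)=\frac{k^2}{k-1}-\beta(k-1)\,\E\big[\phi(Z+2)-2\phi(Z+1)+\phi(Z)\big].
\]
The second difference of $\phi$ equals $2,2,-2$ at $0,1,2$, and vanishes elsewhere. By the Poisson limit, the expectation tends to $3/e$ as $k\to\infty$. Fix $k$ with $I''(1/k)<0$.

Then $I(1/k+t)+I(1/k-t)$ is not minimal at $t=0$. So the event that $\La_1$ contains exactly $N/2$ particles has exponentially small probability. This event separates two sets of equal probability, and therefore $\gap(\cL)\to0$. By Theorem \ref{main}(a), $\beta\ge b_*$.
\end{proof}

\begin{remark}
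The norm cannot be weakened to $\sup_x\sum_{A\ni x}g(|A|)\|\Phi_A\|_\infty$, for any $g>0$ with $\liminf_{k\to\infty}g(k)=0$. Take $|\La|=k$ and $N=1$. Let the only interaction be $\Phi_\La$, equal to $-1/g(k)$ at two positions of the particle and to $0$ elsewhere. The weakened norm is $1$. The indicator of one of the two positions gives $\gap(\cL)\le2(e^{-\beta/(2g(k))}+1/k)$, which tends to $0$ along a subsequence for every $\beta>0$.
\end{remark}

\section{Glauber dynamics}

The general scheme also yields block factorization of entropy. This was previously obtained under Dobrushin-type, spatial mixing or spectral hypotheses; see \cite{CMT,CP,CCP}. The result below can be viewed as a version of the Holley--Stroock perturbation principle in which only the size of the perturbation at each site matters.

\begin{theorem}\label{gl}
Let $\nu$ be a tilt with $\|w\|\le2b$ of a product measure on $\Sigma^\La$. Assume either that $b<1/2$, or that $\nu\in\GC(b)$ with $b<b_*$. There is $c(b)>0$, tending to $1$ as $b\to0$, such that for every weight $v$ and every $f\ge0$,
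\[
c(b)\Big(\min_x\sum_{B\ni x}v_B\Big)\Ent_\nu f\le\sum_Bv_B\,\nu\big[\Ent_\nu(f\,|\,\eta_{B^c})\big].
\]
In particular, the heat bath dynamics with rate one at each site has $\alpha\ge c(b)$.
\end{theorem}

\begin{proof}
Theorem \ref{dec} applies, by Lemma \ref{hell} in the first case and by \eqref{bstar} in the second. The product measure $\pi^R$ satisfies the stated inequality with constant $1$, by Shearer's inequality. Average it using (ii) and \eqref{mono}. For the last assertion take $v$ equal to $1$ on singletons and $0$ otherwise. By Jensen's inequality, a conditional entropy is at most the corresponding conditional covariance of $f$ and $\log f$.
\end{proof}

We close with an example, in the spirit of \cite{BK}, showing that the hypothesis of Theorems \ref{main}, \ref{nn} and \ref{gl} does not imply uniqueness of the Gibbs measure.

\begin{example}\label{tree}
Identify $\Z^d$ with the vertices of a rooted tree in which each vertex $x$ of generation $j$ has a set $C(x)$ of $2j+3$ children. With $\sigma=2\eta-1$, let
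\[
\Phi_{\{x\}\cup C(x)}=-\sigma_x\sign\Big(\sum_{z\in C(x)}\sigma_z\Big).
\]
Then $\|\Phi\|=2$. Fix $\beta>0$, and consider the Gibbs measure on the generations $j<J$ with plus boundary condition. Summing out the spins from the root shows that each spin independently agrees with the majority of its children, with probability $e^\beta/(2\cosh\beta)$.

So the spins of generation $j$ are i.i.d. Their mean $m_j$ is $\tanh\beta$ times the mean majority of $2j+3$ independent spins of mean $m_{j+1}$. By the law of large numbers there is $j_0=j_0(\beta)$ such that, for $j\ge j_0$, the bound $m_{j+1}\ge\frac12\tanh\beta$ implies $m_j\ge\frac12\tanh\beta$. Since $m_J=1$, we get $m_{j_0}\ge\frac12\tanh\beta$ for all $J>j_0$. Any limit point as $J\to\infty$ and its spin flip are thus distinct Gibbs measures. Nevertheless, all three theorems apply to this potential when $\beta<1/4$.
\end{example}

\end{document}
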